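# Critical coupling for dragon-kings death in nonlinear wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dragon-kings are extreme events that exceed what the statistics of smaller events predict. Simulations have found them in a dissipative three-wave model and have shown that a fourth wave can remove them. We prove that the large pulses occur, prove that they can be suppressed, and determine how weakly the fourth wave may be coupled. Let $\gamma$ be the damping rate of the daughter waves. Without control and for small detuning, every bounded solution that does not become steady emits pulses higher than $\gamma-1$, while the steady level is about $\sqrt\gamma$. For large $\gamma$, a coupling of order $1/\gamma$ removes the pulses altogether. A weaker coupling $\rho$, even an exponentially small one, limits them to the height $B$ given by $B-\gamma\ln(1+B/\gamma)=2\ln(1/\gamma\rho)$. Both the order $1/\gamma$ and this height are asymptotically optimal among all controls that keep the pump of the order of its threshold.

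## 1 Introduction

Extreme events occur in fluids, lasers and plasmas, and much effort goes into predicting and preventing them [1]. Sornette and Ouillon [2] reviewed the dragon-kings, which are the events that stand out above a power-law distribution of sizes.

Several methods of suppression are known. Cavalcante et al. [3] removed dragon-kings from coupled circuits by occasional feedback. Zamora-Munt et al. [4] triggered corrections by anticipated synchronisation. Farazmand and Sapsis [5] designed a closed-loop control for a turbulent flow, and Sudharsan et al. [6] used a constant bias or a weak periodic forcing. These works establish suppression by experiment or simulation.

We consider an unstable pump wave that decays into two damped daughter waves. Vyshkind and Rabinovich [7] and Wersinger et al. [8] found chaos in this model. Hughes and Proctor [9] described the strongly damped regime by an asymptotic return map and showed that it is very sensitive to noise. Guo and Ogilvie [10] recently compared that map with a detailed numerical survey. Lopes and Chian [11] and Batista et al. [12] controlled the chaos with a small additional wave.

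The closest work is that of Santos et al. [13]. For damping $\gamma=14.5$ and detuning $\delta=2.2$, they identified daughter amplitudes above $10$ as dragon-kings. They showed numerically that switching on a fourth wave with coupling $r=0.5$ removes the hump from the tail of the distribution. The pulses themselves survive their control. We know of no proof of this suppression, and of no estimate of the coupling that it requires.

In this work, we obtain three results for the same equations.

1. The large pulses are unavoidable without control. At the parameters of [13], every bounded solution that does not become steady exceeds $13.5$ at arbitrarily late times (Theorem 1).
2. For large $\gamma$, a coupling $|r|\le C/\gamma$ eliminates the pulses. A weaker coupling limits them to an explicit height (Theorem 2).
3. From a quiet initial state, no time dependence of $r$ that keeps the pump of order $\gamma$ achieves an asymptotically smaller height (Theorem 3).

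Two ingredients come from earlier work. The idea that a tiny seed lowers the next pulse is the noise mechanism of [9], and our function $h$ is the slow-phase invariant of the return map [9,10]. The function $V$ is the Toda energy used for lasers by Oppo and Politi [14].

Section 2 presents the model and two estimates. Section 3 states and proves the theorems, and Section 4 discusses their scope.

## 2 Nonlinear wave interactions model

With $\nu_1=1$, $\nu_2=\nu_3=-\gamma$, $\nu_4=-\gamma_4$ and $\delta_3=\delta$, the equations of [13] are

$$
\begin{aligned}
\dot A_1&=A_1+A_2A_3-rA_2^*A_4, & \dot A_2&=-\gamma A_2-A_1A_3^*-rA_1^*A_4,\\
\dot A_3&=(-\gamma+i\delta)A_3-A_1A_2^*, & \dot A_4&=-(\gamma_4+i\delta_4)A_4+rA_1A_2 .
\end{aligned}\tag{1}
$$

A *control* is a bounded measurable real function $r(t)$. A *free* solution has $r=0$ and $A_4=0$. We fix $\gamma_4>0$, $\delta_4\in\mathbb R$ and $\delta>0$. Negative $\delta$ is covered by complex conjugation.

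Except in Theorem 1, $\gamma$ is sufficiently large. The letters $C,c$ denote positive constants that depend only on the fixed parameters and on the numbers $\eta,\lambda$ below. We write $\ell=\ln\gamma$, $\varepsilon=\gamma^{-1/2}$ and $\tilde O(f)=O(f\ell^C)$. Error terms are uniform in time and in the initial state.

**Free solutions.** The difference $|A_2|^2-|A_3|^2$ decays as $e^{-2\gamma t}$. Where it vanishes and $z=|A_2|^2>0$, put $x-iy=-A_1A_2^*A_3^*/z$ and $Y=y-\delta/2$. This gives the usual reduction [7,8],

$$
\dot x=x+g(Y)-z,\qquad \dot Y=\frac\delta2-(2x-1)Y,\qquad \dot z=2(x-\gamma)z, \tag{2}
$$

where $g(Y)=2Y^2+\delta Y$. With $R^2=|A_1|^2+|A_3|^2$,

$$
\frac{d}{dt}(zY)=\frac{\delta z}{2}-(2\gamma-1)zY,\qquad \frac{d}{dt}R^2=2R^2-2(\gamma+1)z. \tag{3}
$$

Let $\gamma>1$. A nonzero orbit that is bounded for all $t\in\mathbb R$ has $|A_2|=|A_3|>0$. Integrating the first equation of (3) from $-\infty$ gives $Y>0$, so $|A_1|>\delta/2$. The $\omega$-limit set $\Lambda$ of a bounded free solution is connected. Hence either $\Lambda=\{0\}$, or $z>0$ and $Y>0$ throughout $\Lambda$.

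**Growing and decaying modes.** For any control, write $A_1=ae^{i\theta}$ with $a>0$, and set

$$
\sigma=\frac{\dot\theta-\delta}{2},\qquad (u,v,w)=e^{-i\int\sigma\,dt}\,(A_2,\,-A_3^*e^{i\theta},\,A_4e^{-i\theta}).
$$

Let $p=(u+v)/2$, $q=(u-v)/2$ and $P=|p|$. Then (1) becomes

$$
\begin{aligned}
\dot p&=(a-\gamma)p-i\sigma q-\tfrac12raw,\\
\dot q&=-(a+\gamma)q-i\sigma p-\tfrac12raw,\\
\dot w&=-[\gamma_4+i(\delta_4+\dot\theta+\sigma)]w+rau,
\end{aligned}\tag{4}
$$

$$
\dot a=a-P^2+|q|^2-r\,\mathrm{Re}(u^*w),\qquad a\dot\theta=-2\,\mathrm{Im}(qp^*)-r\,\mathrm{Im}(u^*w). \tag{5}
$$

Put $E=P^2+|q|^2$ and $S=(a-\gamma)^2+E$. When $r=0$,

$$
\dot E\le 2(a-\gamma)E,\qquad \dot S=2a(a-\gamma)-4\gamma|q|^2. \tag{6}
$$

We call a state *aligned* if $a|q|\le\gamma^{2/3}P$.

**Lemma 1.** *Fix $\eta>0$. Suppose that $|q(t_0)|\le\sqrt\gamma/\eta$ and that, on $[t_0,t_1]$,*

$$
\eta\gamma\le a\le\gamma/\eta,\qquad P\le\gamma/\eta,\qquad |raw|\le\min\{f+kP,\gamma\},
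$$

*with constants $0\le f\le\sqrt\gamma$ and $0\le k\le\gamma^{1/4}$. There is a constant $K_0$ such that, for $K_0(1+k)\le K\le\gamma^{2/3}$,*

$$
(a|q|-KP)_+(t)\le(a|q|-KP)_+(t_0)\,e^{-\gamma(t-t_0)}+Cf. \tag{7}
$$

*In particular, an aligned state stays aligned if $f=0$.*

*Proof.* Assume first that $|q|\le\gamma^{2/3}$, and put $n=a|q|$ and $\phi=|raw|$. By (5), $|\sigma|\le\delta/2+P|q|/a+C\phi/\gamma$. In the estimate of $\dot n$, the term $P^2|q|$ coming from $a|\sigma|P$ cancels the term $-P^2|q|$ in $\dot a|q|$. Therefore

$$
\dot n\le-(a+\gamma-C\gamma^{1/3})n+C\gamma(P+\phi). \tag{8}
$$

Also $\dot P\ge(a-\gamma)P-|\sigma q|-\phi/2$ and $K|\sigma q|\le C\gamma^{1/3}n$. Hence

$$
\frac{d}{dt}(n-KP)\le-(a+\gamma-C\gamma^{1/3})(n-KP)-KaP+C\gamma(1+k)P+C\gamma f.
$$

For large $K_0$, the right side is at most $-\gamma(n-KP)+C\gamma f$ wherever $n>KP$. This gives (7). The choice $K=K_0(1+k)$ yields $|q|\le C\sqrt\gamma$, so the initial assumption holds throughout by continuity. ∎

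Our controls start in the open set $\Omega$ defined by

$$
\begin{gathered}
\delta/4<a<\gamma+2\sqrt\gamma,\qquad E<2a^2/\gamma,\qquad |u|>\gamma^{-60},\qquad |v|<2|u|,\\
\text{and either}\quad a<\gamma/8\quad\text{or}\quad a|q|<\gamma^{2/3}P .
\end{gathered}\tag{9}
$$

Call a free solution *admissible* if it does not tend to zero and $\limsup_{t\to\infty}R\le\gamma^2$. This includes the whole basin of every periodic or chaotic attractor in the ball $R\le\gamma^2$.

**Lemma 2.** *Every admissible solution enters $\Omega$. Every free solution that starts with $|A_2|=|A_3|\ge1$, $Y\ge1$ and $R\le\gamma$ is admissible.*

*Proof.* Consider (2) with $Y>0$. Put $m=(x^2+Y^2)^{1/2}$ and $\Gamma=z(m+x)$, so that $a-\delta/2\le m\le a$. From $m\dot m=m^2+\delta xY+\delta Y/2-xz$ and $2aP^2=z(a+x)$ we obtain

$$
\frac{d}{dt}\ln\Gamma\ge2(m-\gamma)-\frac zm,\qquad \frac{zY^2}{2R}\le\Gamma\le2aP^2. \tag{10}
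$$

*Claim.* Suppose that at $t=0$ we have $R=R_0=\gamma+d\le\gamma^2$ with $d\ge\sqrt\gamma$, together with $z\le z_0=R_0^2/(\gamma+1)$ and $\Gamma\ge\gamma^{-7}$. Then $R<R_0$ somewhere in $(0,T]$, where $T=\gamma^{1/4}/d$.

Suppose not. Then (3) gives $R\le 2R_0$ and $\int_0^Tz\,dt\le2z_0T$. As $\dot z\le4R_0z$, we have $z\le z_0(1+8R_0T)=o(R_0^2)$. Thus $m\ge R_0-z/R_0-\delta/2\ge R_0/2$, and

$$
\ln\frac{\Gamma(T)}{\Gamma(0)}\ge\Big(2d-\delta-\frac{8R_0}{\gamma+1}\Big)T\ge\gamma^{1/4}.
$$

This contradicts $\Gamma\le2R^3\le16\gamma^6$, and proves the claim.

Let $\Lambda$ be the limit set of an admissible solution. On $\Lambda$ we have $\dot Y\ge\delta/2-2\gamma^2Y$, so $Y\ge\delta/(4\gamma^2)$. At a point of $\Lambda$ where $R$ is least, $z=R^2/(\gamma+1)=a^2/\gamma$, and so $\Gamma\ge\gamma^{-6}$. The claim gives $R<\gamma+\sqrt\gamma$. If $a<\gamma/8$, this point belongs to $\Omega$.

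Otherwise, follow it for a time $60\ell/\gamma$. Then $a$ changes by $O(\ell)$, and $z$ grows at most by a factor $1+o(1)$. Since $m\ge\gamma/9$, (10) gives $P\ge\gamma^{-4}e^{-0.9\gamma t}$. At the final time $P\ge\gamma^{-58}$, and Lemma 1 gives

$$
a|q|\le K_0P+C\gamma^{3/2-60}\le(K_0+1)P.
$$

The final point belongs to $\Omega$. In both cases $\Lambda$ meets the open set $\Omega$, so the solution enters it.

For the second statement, suppose that $R$ first reaches $\gamma^2$ at a time $\bar t$. Until then $Y\ge\delta/(4\gamma^2)$ and $R\ge\delta/2$. By the second equation of (3), every interval of length $C\ell$ contains a time with $z\ge R^2/(2\gamma+2)$. The first equation then gives $\Gamma\ge e^{-C\gamma\ell}$ on $[0,\bar t]$.

Let $t_0<\bar t$ be the last time with $R=\gamma^{3/2}$. After $t_0$, $\ln\Gamma$ grows at a rate at least $\gamma^{3/2}$ when $z\le1$, while $\Gamma\ge\gamma^{-7}$ when $z\ge1$. Thus $\Gamma\ge\gamma^{-7}$ after $t_0+1$. Since $\dot R\le R$, the last time with $R=3\gamma^{3/2}$ lies in $(t_0+1,\bar t-1)$. At that time $\dot R\ge0$, so the claim applies and gives a contradiction. Finally, $Y>0$ prevents convergence to zero. ∎

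## 3 Dragon-kings death and survival

We measure an event by its height $|A_2|$. The steady state of (2) is $x=\gamma$, $Y_*=\delta/(4\gamma-2)$, $z_*=\gamma+g(Y_*)$. Its daughter amplitude is close to $\sqrt\gamma$. It is unstable when $\delta<2\gamma-1$ [10, Eq. (18)].

**Theorem 1.** *Let $\gamma>1$ and $0<3\delta^2\le2\gamma-1$. Every bounded free solution tends to zero, tends to the steady state, or satisfies*

$$
\limsup_{t\to\infty}|A_2|>\gamma-1 .
$$

The hypothesis holds for both pairs $(\gamma,\delta)=(14.5,2.2)$ and $(15,2)$ at which dragon-kings were reported in [13]. For the first pair, the steady level is about $3.8$ and the pulses exceed $13.5$.

To describe the controlled system, define

$$
h(b)=b-\gamma\ln(1+b/\gamma),\qquad h(B(L))=L,\qquad B(L)\ge0. \tag{11}
$$

The function $B$ is increasing and concave. It satisfies $B(L)\ge\sqrt{2\gamma L}$, with asymptotic equality when $L=o(\gamma)$. It reaches the uncontrolled scale $B=\gamma$ at $L=(1-\ln2)\gamma$.

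**Theorem 2.** *Start with $A_4=0$ from any state of $\Omega$, or from any point of an admissible solution.*

*(a) There is a constant $C_*$ such that some control with $|r|\le C_*/\gamma$ gives, at all sufficiently late times,*

$$
|A_1|=\gamma+o(\sqrt\gamma),\qquad |A_j|=(1+o(1))\sqrt\gamma\quad(j=2,3,4).
$$

*(b) Fix $\lambda<1-\ln2$. Let $\rho=e^{-L/2}/\gamma$, where $L\to\infty$ as $\gamma\to\infty$ and $L\le\lambda\gamma$. Some control with $|r|\le\rho$ gives, at all sufficiently late times,*

$$
\max\{\,\big||A_1|-\gamma\big|,\ |A_2|,\ |A_3|\,\}\le(1+o(1))B(L).
$$

**Theorem 3.** *Fix $\eta\in(0,1)$. There are constants $L_0$ and $C$ with the following property. Let $L\ge L_0$, and let $r$ be any control with $|r|\le e^{-L/2}/\gamma$. Suppose that $|A_2(0)|,|A_3(0)|\le1$, that $A_4(0)=0$, and that $\eta\gamma\le|A_1|\le\gamma/\eta$ for all $t\ge0$. Then*

$$
\limsup_{t\to\infty}|A_2|\ge(1-C\gamma^{-1/2})\,B(L-C).
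$$

From a state of $\Omega$ with $a\ge\gamma/8$, the controls constructed below keep the pump in a band of this form. Both theorems therefore apply to every such state with $|A_2|,|A_3|\le1$, for example $(\gamma/2,1,-1,0)$. For these states, $B(L)$ is asymptotically the least achievable height. Taking $L$ to be a large constant in Theorem 3 shows that the order $1/\gamma$ in (a) cannot be lowered.

**Proof of Theorem 1.** Suppose that $\Lambda\ne\{0\}$ and that $z\le(\gamma-1)^2$ on $\Lambda$. We show that every orbit in $\Lambda$ is steady.

First, $x\ge1$ on $\Lambda$. Indeed,

$$
\frac{d}{dt}\big[(x-\gamma)^2+z\big]=2(x-\gamma)(x+g(Y))\le0\qquad\text{for }0\le x\le\gamma .
$$

Fix a small $s>0$. We cannot have $x\le\gamma-s$ throughout the past, because $z$ would then be unbounded. If $x$ falls below some $x_1\in(0,1)$, it has therefore passed from $\gamma-s$ to $x_1$. This gives $(\gamma-x_1)^2\le s^2+(\gamma-1)^2$, which is false for small $s$.

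Now $\dot Y\le\delta/2-Y$, so $Y\le\delta/2$ on $\Lambda$. Put $\xi=x-\gamma$, $\zeta=Y-Y_*$ and

$$
H=\tfrac12\big(\xi^2+z-z_*\ln z-9\delta^2\zeta^2\big).
$$

Then

$$
\dot H=\xi^2+9\delta^2(2x-1)\zeta^2+\big(\delta+2Y+2Y_*+18\delta^2Y_*\big)\xi\zeta .
$$

Here $\delta+2Y+2Y_*<3\delta$ and $18\delta^2Y_*\le3\delta$. Thus $\dot H$ is positive definite in $(\xi,\zeta)$. By LaSalle's principle, each orbit in $\Lambda$ tends to the steady state in both time directions. Hence $H$ is constant along it, and the orbit is steady. ∎

**Storing and returning a seed.** The fourth wave keeps a small amplitude while the daughters decay, and returns it when the pump reaches threshold. The seed passes through the coupling twice, which explains the factor $2$ in $L=2\ln(1/\gamma\rho)$.

**Lemma 3.** *Let $0\le L\le\gamma/3$, and set*

$$
\rho_1=\gamma^{-100}e^{-L/2},\qquad w_*=\gamma^{-63}\rho_1,\qquad P_*=\gamma^{-n_0}e^{-L},
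$$

*where $n_0$ is a large constant. From any state of $\Omega$ with $|w|\le w_*$, a control $0\le r\le\rho_1$ reaches an aligned state with $|a-\gamma|\le3\sqrt\gamma$ and $P\ge P_*$. On the way, $|w|\le w_*$, $E\le3\gamma$, and $S$ exceeds its initial value by at most $12\gamma$.*

*Proof.* *Storing.* Take $r=\rho_1$ until $|w|=w_*$. This takes less than $\gamma^{-2}$. Otherwise, by (1) and (9), $A_1A_2$ would change by a relative amount $o(1)$ in that time, and $A_4$ would move by at least $\delta\rho_1\gamma^{-62}/5>2w_*$. During this step $a$ and $E$ change by factors $1+O(\gamma^{-2})$ and $1+O(\gamma^{-1})$, so $S$ changes by $O(1)$. If initially $a\ge\gamma/8$, alignment is preserved by Lemma 1 with $f=0$ and $k=1$.

*Waiting.* Take $r=0$ until $a\ge\gamma-\sqrt\gamma$. By (6), $E$ and $S$ do not increase. There are two cases.

- If initially $a<\gamma/8$, then $E\le a/3$ and $a/2\le\dot a\le2a$. The wait is $O(\ell)$, and $\int(\gamma-a)\,dt\ge\frac12(\ln8-\frac78-o(1))\gamma>0.6\gamma$. At its end $\sqrt E\le e^{-\gamma/2}$.
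- Otherwise $a\ge\gamma/9$ throughout, and the state stays aligned. Since $E$ decays at a rate at least $2\sqrt\gamma$, we have $\dot a\ge a/2$ after unit time. The wait is $O(1)$.

In both cases $|w|\ge\gamma^{-C}w_*$ at the end. If $P\ge P_*$, we are in the second case and the proof is complete. If $P<P_*$, then $a|q|\le\gamma^{2/3}P_*$ in either case.

*Seeding.* Put $f=8\gamma^{3/5}P_*$ and take $r=f/(a|w|)$ until $P=P_*$. Consider this step for a time at most $\gamma^{-3/5}$. By (8), the bound $a|q|\le\gamma^{2/3}P_*$ persists. For large $n_0$ we have $r\le\rho_1$ and $|rau|=o(|w|)$. Thus $|w|$ decreases and $w$ changes by a relative amount $o(1)$. Moreover $|a-\gamma|\le3\sqrt\gamma$, so

$$
\dot p=-\frac f2\frac{w}{|w|}+O(\sqrt\gamma\,P_*).
$$

In the full time $\gamma^{-3/5}$, $p$ would move by $(4+o(1))P_*$. Hence $P=P_*$ is reached earlier, and the state is then aligned. ∎

**Proof of Theorem 2(b) for $L\ge\ell^2$.** By Lemma 2 we may start in $\Omega$. Apply Lemma 3. Then keep $r=0$ until $P$ falls to $1$ after having been at least $2$, or forever if this never happens.

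We estimate $D=\sqrt S$ on this stretch. Choose $\eta\le1/10$ with $B(\lambda\gamma)<(1-2\eta)\gamma$, and argue as long as $D\le(1-\eta)\gamma$. By Lemma 1, the state is aligned and $|q|\le C\gamma^{1/6}$. Hence $|\sigma|\le C\gamma^{1/6}$, and

$$
\dot a=a-P^2+O(\gamma^{1/3}),\qquad \frac{d}{dt}\ln P=a-\gamma+O(\gamma^{-1/6}). \tag{12}
$$

Until $P$ first reaches $2$, we have $a-\gamma\ge-3\sqrt\gamma+\gamma t/2$, with $t$ counted from the start of the stretch. Therefore $P\ge cP_*$ on the whole stretch.

Initially $S\le12\gamma$. Let $S(t_2)>100\gamma$, and let $t_1$ be the last earlier time with $S=100\gamma$. On $[t_1,t_2]$, the condition $|a-\gamma|\le1$ implies $\dot a\le-90\gamma$. So $a$ can cross $\gamma$ only downwards, after which $S$ does not increase. To bound $S$, we may therefore assume $a\ge\gamma$ on $[t_1,t_2]$.

Put $I=\int_{t_1}^{t_2}(a-\gamma)\,dt$. Since always $\dot a\le3\gamma$, we have $\dot a\le93\gamma(a-\gamma)-90\gamma$ on this interval. Integration gives $t_2-t_1\le2I+1$. Then (12) gives

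$$
I\le(1+o(1))\ln\frac{\gamma}{cP_*}=(1+o(1))L .
$$

By (6) and $a\le\gamma+D$,

$$
\frac{d}{dt}h(D)=\frac{\dot S}{2(\gamma+D)}\le a-\gamma .
$$

As $h(10\sqrt\gamma)\le50$, we obtain $h(D)\le(1+o(1))L$. Thus $D\le(1+o(1))B(L)$, and the provisional bound on $D$ never fails.

At the end of the stretch, $P=1$ and $\dot P\le0$, so $a\le\gamma+1$. The state is again in $\Omega$ with $|w|\le w_*$, and we repeat the construction. Each repetition lasts at least $c/\gamma$, so the control is defined for all time. Since $\gamma=o(B(L)^2)$, the later applications of Lemma 3 preserve the bound on $D$. The conclusion follows from $|u|,|v|\le P+|q|$. ∎

**Feedback near threshold.** For the remaining cases, put

$$
X=\frac{a-\gamma}{\sqrt\gamma},\qquad U=\frac P{\sqrt\gamma},\qquad V=\frac{X^2+U^2-1}{2}-\ln U .
$$

The function $V\ge0$ vanishes only at $(X,U)=(0,1)$. With

$$
\mathcal D=(1-U^2)\partial_X+XU\partial_U,\qquad J=X(U^2-1)+\tfrac23X^3,
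$$

we have

$$
\mathcal DV=0,\qquad \mathcal D(XU^2)=U^2(1-U^2+2X^2),\qquad \mathcal DJ=2X^2-(U^2-1)^2. \tag{13}
$$

Choose a level $w_0\in(0,1]$ for the fourth wave, and write

$$
W=\frac{wp^*}{\sqrt\gamma\,P}=w_0(\alpha+i\beta),\qquad \kappa=ra,\qquad F=\frac{raw}{p}=\frac{\kappa W}{U}.
$$

Suppose that the state starts aligned, and that $V$, $|F|$ and $|\kappa|/w_0$ are $\tilde O(1)$ while $|W|\le2w_0$. These bounds will be recovered for each control that we use, so they hold by continuity. Lemma 1 keeps the state aligned. Hence $q/p$ and $\dot\theta$ are $\tilde O(\gamma^{-1/3})$. With $\omega=\delta_4-\delta/2$, equations (4) and (5) give, up to additive errors $\tilde O(\gamma^{-1/6})$,

$$
\dot X=\sqrt\gamma(1-U^2)+X,\qquad \frac{d}{dt}\ln U=\sqrt\gamma X-\tfrac12\mathrm{Re}F, \tag{14}
$$

$$
\dot V=X^2-\tfrac12(U^2-1)\,\mathrm{Re}F, \tag{15}
$$

$$
\dot\alpha=\frac{\kappa U}{w_0}-\gamma_4\alpha+\omega\beta-\tfrac12\beta\,\mathrm{Im}F,\qquad
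\dot\beta=-\big(\gamma_4-\tfrac12\mathrm{Re}F\big)\beta-\omega\alpha. \tag{16}
$$

For a fixed polynomial $Q(X,U^2)$, (14) implies

$$
\varepsilon Q=o(1),\qquad \frac{d}{dt}(\varepsilon Q)=\mathcal DQ+o(1). \tag{17}
$$

A term $\mathcal DQ$ in a differential equation can thus be removed by changing the unknown by $o(1)$. This holds on arbitrarily long time intervals.

Each feedback stage starts with $|W|\le w_0/10$ and has two steps.

*Charging.* Take $\kappa=k_0w_0U$, with $k_0$ a large constant, until $\alpha^2+\beta^2=1$. Here $|F|\le k_0$, so $\dot\alpha\ge k_0U^2-2k_0/3$. By (17) with $Q=X$, we get $\alpha\ge-1/10+k_0t/3-o(1)$, where $t$ is counted from the start of the step. The step therefore lasts at most $4/k_0$. Gronwall's inequality gives

$$
|\beta|\le e^2\big(1/10+4|\omega|/k_0+o(1)\big)<0.8,
$$

so $\alpha>0.6$ at the end. By (15), $V+1$ grows by at most a constant factor.

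*Feedback.* Take $\kappa=U(\gamma_4w_0^2+G)/(w_0\alpha)$, with a function $G(X,U)$ specified below. Then $\mathrm{Re}F=\gamma_4w_0^2+G$, and $Z=\alpha^2+\beta^2$ obeys

$$
\dot Z=2\gamma_4(1-Z)-2\gamma_4\mathcal DX+2U^2G/w_0^2+o(1). \tag{18}
$$

We must keep $\alpha$ away from zero. For this purpose, fix $\beta_0\in(0.8,1)$ with

$$
\gamma_4\beta_0>4|\omega|\sqrt{1-\beta_0^2}. \tag{19}
$$

**Lemma 4.** *There is a constant $M_0$ with the following property. Let $L\ge0$, $\max\{4L,M_0\}\le M\le4\ell^2$ and $w_0=e^{-L/2}M^{-4}$. From an aligned state with $V\le M$ and $|W|\le w_0/10$, a control $|r|\le e^{-L/2}/\gamma$ keeps the state aligned, with $V\le CM$ and $|W|\le1.1\,w_0$. At all sufficiently late times,*

$$
V\le L+11\ln M+3\le M/2 .
$$

*Proof.* After charging, $V\le CM$. Put $U_1=w_0^2M^{-3}$ and $G=-M^3\chi(U/U_1)$. Here $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.

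The term $2U^2G/w_0^2$ in (18) is $O(M^{-3})$. Hence $Z=1+O(M^{-3})+o(1)$ by (17). Since $\mathrm{Re}F\le\gamma_4$, equations (16) and (19) show that $|\beta|$ cannot cross $\beta_0$. Thus $\alpha\ge c$. While $V\le CM$, we have $|X|,U\le C\sqrt M$, and consequently

$$
|F|\le CM^3,\qquad |\kappa|\le Cw_0\sqrt M\le\tfrac12e^{-L/2}.
$$

This gives the required bound on $r$. By (15),

$$
\dot V\le CM-\tfrac14M^3\,\mathbf 1_{\{U\le U_1\}}. \tag{20}
$$

Put $V_1=\ln(1/U_1)=L+11\ln M$ and $\tau=\sqrt\gamma\,t$. Consider a $\tau$-interval of length $C_1M$ that starts with $V\ge V_1+2$. On it $V$ changes by $o(1)$, and

$$
\frac{dX}{d\tau}=1-U^2+o(1),\qquad \frac{d\ln U}{d\tau}=X+o(1).
$$

Since $|\ln U|\le CM$, each visit to $|X|>1$ lasts at most $CM$. In the strip $|X|\le1$, the value of $V$ forces either $U\ge2$ or $U\le U_1$. In the first case $X$ decreases at a speed at least $2$. In the second it increases at the speed $1+o(1)$.

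For a large constant $C_1$, the interval therefore contains a complete upward crossing of the strip. This crossing lasts at least one unit of $\tau$ and has $U\le U_1$. By (20), the change of $V$ over the interval is at most $\varepsilon(CM^2-M^3/4)\le-\varepsilon$.

Thus $V$ never exceeds the larger of $V_1+2$ and its value after charging by more than $o(1)$. Eventually it stays below $V_1+3$. ∎

**Proof of Theorem 2(b) for $L\le\ell^2$.** Lemmas 2 and 3 give an aligned state with $V\le L+C\ell\le2\ell^2$ and $|W|\le w_*$. Put $M_*=\max\{4L,M_0\}$, and let $j\ge0$ be the least integer with $2^jM_*\ge V$.

Apply Lemma 4 successively with $M=2^jM_*,\,2^{j-1}M_*,\dots,M_*$, passing to the next stage when $V\le M/2$. Halving $M$ multiplies $w_0$ by $16$, so each stage provides the hypotheses of the next. Let the last stage run forever. Eventually

$$
V\le L+11\ln M_*+3. \tag{21}
$$

As $L\to\infty$, this gives $X^2+U^2\le(2+o(1))L$. Since the state is aligned and $B(L)\ge\sqrt{2\gamma L}$, the conclusion follows. ∎

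**Proof of Theorem 2(a).** The construction leading to (21) also works with $L=0$. It uses $|r|\le1/\gamma$ and reaches $V\le M_0$ and $|W|\le1/10$. Now run one more stage, with

$$
w_0=1,\qquad G=2(U^2-1-2X^2).
$$

By (13), $U^2G=-2\mathcal D(XU^2)$. Hence (17) and (18) give $Z=1+o(1)$. For $\tilde\beta=\beta e^{\varepsilon X}$, equation (16) gives

$$
\frac{d\tilde\beta}{dt}=-\big(\tfrac12\gamma_4+2X^2\big)\tilde\beta-\omega\alpha+o(1).
$$

By (19), $|\tilde\beta|\le\beta_0$, and again $\alpha\ge c$. Finally, (13) and (15) give

$$
\dot V=-\tfrac13\big[X^2+(U^2-1)^2\big]+\mathcal D\big(\tfrac23J-\tfrac23X^3+\tfrac12\gamma_4X\big)+o(1).
$$

The bracket is bounded away from zero whenever $V$ is. By (17), $V$ stays bounded by a constant and is $o(1)$ at all sufficiently late times. Therefore $F$ and $\kappa$ are bounded, and $|r|=|\kappa|/a\le C_*/\gamma$. The stated amplitudes follow from $V=o(1)$, $Z=1+o(1)$ and alignment. ∎

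**Proof of Theorem 3.** *The control can supply only a small seed.* By (1), the quantity $N=2a^2+|u|^2+|v|^2+3|w|^2$ satisfies

$$
\dot N=4a^2-2\gamma(|u|^2+|v|^2)-6\gamma_4|w|^2 .
$$

Since $a\le\gamma/\eta$, it follows that $N\le C\gamma^2$ and $\int_t^{t+1}|u|^2\le C\gamma$. With $\rho=e^{-L/2}/\gamma$, the last equation of (4) and the Cauchy–Schwarz inequality give $|w|\le C\rho\gamma^{3/2}$. Thus

$$
|raw|\le f=Ce^{-L}\sqrt\gamma .
$$

Lemma 1, with $k=0$ and a smaller $\eta$, gives $|q|\le C(P+f)/\gamma+Ce^{-\gamma t}\le C$. Hence $|\sigma|\le C$. With $s(t)=e^{-L}+\varepsilon e^{-\gamma t}$,

$$
\dot X=\sqrt\gamma(1-U^2)+X+O(\varepsilon+\varepsilon U),\qquad \dot U=\sqrt\gamma XU+O(U/\gamma+s). \tag{22}
$$

*The daughters must become small repeatedly.* Put $\tilde V=V-\mu\varepsilon J$, where $\mu>0$ is a small constant. Since $\varepsilon|X|$ and $\varepsilon U$ are bounded, $|\tilde V-V|\le(V+1)/10$. Apart from the error terms in (22), the derivative of $\tilde V$ is

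$$
(1-2\mu)X^2+\mu(U^2-1)^2-\mu\varepsilon X(U^2-1+2X^2).
$$

Including those terms, we obtain

$$
\frac{d\tilde V}{dt}\ge\tfrac12\big[X^2+\mu(U^2-1)^2\big]-C(1+X^2+U^2)(\varepsilon+s/U).
$$

For $V\ge1$, the bracket is at least $c(1+X^2+U^2)$. So there is a constant $C_2$ such that $d\tilde V/dt\ge c$ whenever $V\ge1$ and $U\ge C_2s$.

Both conditions hold on the level set $\tilde V=3$ if $L_0$ is large. Initially $U\le\varepsilon$, so $\tilde V>3$, with the convention $\tilde V=\infty$ at $U=0$. Hence $\tilde V>3$ and $V\ge1$ for all time. At late times $s\le2e^{-L}$, and $\tilde V$ is bounded on the part of the orbit with $U\ge U_2=2C_2e^{-L}$. Therefore $U<U_2$ at arbitrarily late times.

*Each such time is followed by a large pump.* While $P^2\le\eta\gamma/2$, we have $\dot a\ge a/3$. Thus $P^2$ reaches $\eta\gamma/2$ within a time $O(1)$, say first at $t_2$. Let $t_1$ be the last earlier time with $U=U_2$. By (22), on $[t_1,t_2]$,

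$$
\frac{d}{dt}\ln P=a-\gamma+O(1),\qquad \frac{d}{dt}\big[h(a-\gamma)-\ln P\big]=-\frac{(a-\gamma)P^2}{a}+O(1).
$$

Since $P$ rises above $P(t_1)$ immediately after $t_1$, we have $a(t_1)\ge\gamma-C$. This bound persists because $a$ increases. Using $(a-\gamma)P^2=P\dot P+O(P^2)$, we obtain

$$
\int_{t_1}^{t_2}\frac{(a-\gamma)P^2}{a}\,dt\le\frac1{\eta\gamma}\int_{t_1}^{t_2}(a-\gamma+C)P^2\,dt\le C.
$$

As $h\ge0$, the excess $d=a(t_2)-\gamma$ satisfies $h(d)\ge L-C$. Also $d\ge-C$. For large $L_0$, these two facts give $d\ge B(L-C)\ge\sqrt\gamma$.

*The large pump produces a pulse.* After $t_2$, as long as $P\le d$ and $a-\gamma\ge\gamma^{-1/4}d$,

$$
\dot S=2a(a-\gamma)-4\gamma|q|^2+O(|u|f)\ge2\gamma^{3/4}d-C\gamma-Cd\sqrt\gamma\ge1 .
$$

Since $S$ is bounded, this interval ends. At its end either $P=d$, or $a-\gamma=\gamma^{-1/4}d$ and $S\ge d^2$. In both cases $P^2\ge(1-\gamma^{-1/2})d^2-C$. Therefore $|A_2|\ge P-|q|\ge(1-C\gamma^{-1/2})d$ at arbitrarily late times. ∎

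## 4 Conclusions

We have proved that the free three-wave model with small detuning emits pulses higher than $\gamma-1$, and that a fourth wave can suppress them when the damping is strong. For the initial states and the pump band common to Theorems 2 and 3, the height achieved depends on the allowed coupling as follows. The last two rows are asymptotically optimal, and the order of the coupling in the first row cannot be lowered.

| Allowed coupling $\rho$ | Asymptotic height of $\lvert A_2\rvert$ |
|---|---|
| $C_*/\gamma$ | $\sqrt\gamma$, with no pulses |
| $\gamma^{-s}$, $s>1$ | $2\sqrt{(s-1)\gamma\ln\gamma}$ |
| $e^{-s\gamma}$, $0<2s<1-\ln2$ | $b\gamma$, where $b-\ln(1+b)=2s$ |

Theorem 1 applies at the parameter values of [13]. Theorems 2 and 3 allow the values of $\delta$, $\gamma_4$ and $\delta_4$ used there, but they require $\gamma$ to exceed a constant that we have not evaluated. They therefore do not certify suppression at $\gamma=14.5$.

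Our controls use knowledge of the wave amplitudes and phases, and the feedback near threshold uses both signs of $r$. The theorems concern the heights of events and do not determine the shape of their distribution. The upper bounds hold at all late times, so the long-time distribution has no mass above the stated height.
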